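\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\e}{{\rm e}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\co}[2]{\langle #1\rangle_{#2}}
\allowdisplaybreaks

\title{Degenerate Addition Formulas of the KP Hierarchy\\
at Zeros of Tau Functions and the Schottky Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakayashiki expressed a tau function of the KP hierarchy with any number of shifts by a determinant which contains derivatives in $x=t_1$ only. His formulas do not determine the shifted function at a zero of the tau function. We extend them to every point. At a zero of type $\lambda$ the determinant acquires a border, and the size of the border, the orders of the $x$-derivatives and the constant factor are given explicitly by the partition $\lambda$. This yields an addition formula for Riemann's theta function at every point of a Jacobian, including the singular points of the theta divisor. As an application we show that, for each $n\geq 2$, a single instance of the new $n$-point formula on the theta divisor characterizes Jacobians among indecomposable principally polarized Abelian varieties. The original $n$-point formula does not have this property for any $n\geq 3$: it is satisfied by non-Jacobian Prym varieties of arbitrarily large dimension.
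\end{abstract}

\section{Introduction}

In \cite{Nak2026} Nakayashiki studied limits of the determinantal addition formula \cite{SS,Shigyo} for tau functions of the KP hierarchy. The simplest of his formulas is
\begin{gather}
\prod_{i<j}\bigl(\alpha_j^{-1}-\alpha_i^{-1}\bigr)\,
\frac{\tau\bigl(t-\sum_{j=1}^n[\alpha_j]\bigr)}{\tau(t)}\,
\e^{\sum_{j=1}^n\eta(t,\alpha_j^{-1})}
=\Wr(\Psi(t,\alpha_1),\dots,\Psi(t,\alpha_n)).
\label{intro-Wr}
\end{gather}
Here $[z]={}^t(z,z^2/2,z^3/3,\dots)$, $\eta(t,z)=\sum_{j\geq1}t_jz^j$, $\Psi(t,z)=\tau(t-[z])\e^{\eta(t,z^{-1})}/\tau(t)$ is the wave function, and the Wronskian is taken in $x=t_1$. The most general one treats $\tau\bigl(t+\sum_{i=1}^l[\beta_i]-\sum_{j=1}^n[\alpha_j]\bigr)$. For the theta function of a Riemann surface, \eqref{intro-Wr} becomes \cite[Theorem~6.2]{Nak2026}
\begin{gather}
\det\left(D_j^{k}\,\frac{\theta(c-A_j)}{\theta(c)}\right)_{\substack{k=0,1,\dots,n-1\\ j=1,\dots,n}}
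=C\,\frac{\theta(c-A_1-\cdots-A_n)}{\theta(c)},
\qquad D_j=\partial_U+\kappa_j,
\label{off}
\end{gather}
where the $A_j$ are the Abel images of $n$ points, $\partial_U$ is the derivative in $c$ along a constant vector $U$, and $\kappa_j$, $C$ do not depend on $c$.

These formulas require $\tau(t)\neq0$ or $\theta(c)\neq0$. If $n\geq2$ and denominators are cleared, they read $0=0$ at a zero of the tau function. The zeros are of infinitely many types, one for each non-empty partition $\lambda$. For theta functions they include all singular points of the theta divisor.

In this paper we remove this restriction. Theorem~\ref{main} gives the addition formula for all $\lambda$, $n$ and $l$, and the case $\lambda=\varnothing$ gives back \cite[Theorems~2.2, 2.5 and~2.6]{Nak2026}. The entries of the determinant are still $x$-derivatives of tau functions with at most two shifts. When $l>0$, the difficulty is that the entries of the original determinant have poles in $x$ whose leading terms cancel. We resolve the cancellation by separating $x$ from the spectral parameters. The determinant then becomes a sum in which exactly one term has the lowest order in $x$, and this term is selected by the hook lengths along one diagonal of $\lambda$.

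The corresponding formula for theta functions, Theorem~\ref{theta-th}, holds for every $c$. Its simplest new case says that, with the same constants as in \eqref{off},
\begin{gather}
\det\bigl(D_j^{k}\theta(c-A_j)\bigr)_{\substack{k=0,2,3,\dots,n\\ j=1,\dots,n}}
=(n-1)!\,C\,(\partial_U\theta(c))^{n-1}\theta(c-A_1-\cdots-A_n)
\quad\text{if }\theta(c)=0.
\label{on}
\end{gather}
Notice that the row $k=1$ is absent.

Both \eqref{off} and \eqref{on} make sense on any indecomposable principally polarized Abelian variety, so one can ask whether they characterize Jacobians. For \eqref{off} with $n=2$ this is the tangent case of Welters' trisecant conjecture, proved by Krichever \cite{Kr2010}. We answer the question for all $n$, under the condition $A_1+\cdots+A_n\neq0$. One instance of \eqref{on} characterizes Jacobians for every $n\geq2$ (Theorem~\ref{schottky}); the proof is a reduction to Krichever's theorem. One instance of \eqref{off} does not characterize them for any $n\geq3$ (Theorem~\ref{prym}). In particular \eqref{on} is not a formal consequence of \eqref{off}.

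Let us describe the relation to other work. The Wronskian formula \eqref{intro-Wr} also appears in the paper of Adler and van Moerbeke \cite{AvM}, who studied wave functions near a zero of $\tau$ by B\"acklund transformations. The vanishing orders which we need for $l=0$ go back to that paper and to \cite{SW}. The determinant formulas of \cite{WCC} and the recent addition formulas for the modified Toda hierarchy \cite{GWZC} are written with wave functions or eigenfunctions, and so also have tau functions in the denominators. For $\tau(0)=0$, a generalized Giambelli formula for the Schur coefficients of $\tau$ is given in \cite{NOS}; its entries involve derivatives in all the $t_j$. As for theta functions, Fay \cite[Corollary~2.19]{Fay} took limits of his determinant identity at non-singular points of the theta divisor. Formulas of Frobenius--Stickelberger type \cite{NY,Onishi} concern one particular point $c$ for special curves. The initial term of the expansion of $\theta$ at an arbitrary point was found in \cite{Nak2016}.

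The plan of the paper is the following. Section~\ref{sec2} recalls the formulas of \cite{Nak2026} and proves the main theorem. Section~\ref{sec3} translates it into a formula for theta functions. The characterization of Jacobians is given in Section~\ref{sec4}, and the non-Jacobian solutions of \eqref{off} are constructed in Section~\ref{sec5}.

\section{KP hierarchy and addition formula at a zero of tau function}\label{sec2}

We begin by fixing notation and recalling the known addition formula. After that we state and prove the main theorem.

By a tau function we mean a non-zero formal power series $\tau(t)$ in $t={}^t(t_1,t_2,\dots)$ satisfying
\[
\mathop{\rm Res}_{z=0}\tau(t-s-[z])\tau(t+s+[z])\e^{-2\eta(s,z^{-1})}\frac{{\rm d}z}{z^2}=0 .
\]
We work at $t=0$. For another point $t^0$ of a convergent tau function, one applies the results to $\tau(t^0+t)$. By Sato's theory \cite{SS} (see also \cite{Nak2016,SW}) there is a unique partition $\lambda$ such that
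\begin{gather}
\tau(t)=\sum_{\mu\supset\lambda}\xi_\mu s_\mu(t),\qquad \xi_\lambda\neq0,
\label{schur}
\end{gather}
where $s_\mu$ is the Schur function. We call $\lambda$ the \emph{type} of $\tau$. It is empty if and only if $\tau(0)\neq0$. The series $\tau(-t)$ is a tau function whose type is the conjugate partition $\lambda'$.

Put $\bar x={}^t(x,0,0,\dots)$ and $\partial=\partial/\partial x$. For indeterminates $\alpha_j$, $\beta_i$ set
\[
T_{n,l}(x)=\tau\Bigl(\bar x+\sum_{i=1}^l[\beta_i]-\sum_{j=1}^n[\alpha_j]\Bigr),\qquad T(x)=\tau(\bar x),
\]
and
\begin{gather*}
F(x,\alpha)=\tau(\bar x-[\alpha])\e^{x/\alpha},\qquad
F^*(x,\beta)=\tau(\bar x+[\beta])\e^{-x/\beta},\\
G(x,\beta,\alpha)=\frac{\tau(\bar x+[\beta]-[\alpha])}{\alpha^{-1}-\beta^{-1}}\e^{x/\alpha-x/\beta}.
\end{gather*}
We regard them as series in $x$ and write $\co{f}{k}$ for the coefficient of $x^k$ in a series $f$. Since $s_\mu(\bar x)$ is a positive multiple of $x^{|\mu|}$, the series $T$ has order $|\lambda|$. Hence $\Psi=F/T$, $\Psi^*=F^*/T$ and $K=G/T$ are Laurent series in $x$. We also set
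\[
\Delta(a_1,\dots,a_n;b_1,\dots,b_l)=
\frac{\prod_{i<j}(a_j-a_i)\prod_{i<j}(b_i-b_j)}{\prod_{i,j}(a_j-b_i)}.
\]
For $n\geq l$ this is the Cauchy--Vandermonde determinant, whose $j$th column is
\[
{}^t\bigl((a_j-b_1)^{-1},\dots,(a_j-b_l)^{-1},1,a_j,\dots,a_j^{n-l-1}\bigr).
\]
We abbreviate $\Delta_{n,l}=\Delta\bigl(\alpha_1^{-1},\dots,\alpha_n^{-1};\beta_1^{-1},\dots,\beta_l^{-1}\bigr)$. Up to the order and the normalization of the rows, \cite[Theorem~2.6\,(i)]{Nak2026} reads as follows.

\begin{Theorem}[\cite{Nak2026}]\label{known}
For $n\geq l\geq0$ and $m=n-l$,
\begin{gather}
\Delta_{n,l}\frac{T_{n,l}(x)}{T(x)}\e^{x\left(\sum_j\alpha_j^{-1}-\sum_i\beta_i^{-1}\right)}
=\det\begin{pmatrix}
\bigl(K(x,\beta_i,\alpha_j)\bigr)_{1\leq i\leq l,\,1\leq j\leq n}\\[1mm]
\bigl(\partial^{k-1}\Psi(x,\alpha_j)\bigr)_{1\leq k\leq m,\,1\leq j\leq n}
\end{pmatrix}.
\label{big}
\end{gather}
\end{Theorem}

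Formula \eqref{intro-Wr} with $n=2$, $(\alpha_1,\alpha_2)=(\beta,\alpha)$ and $t=\bar x+[\beta]$ is the differential Fay identity
\begin{gather}
\partial K(x,\beta,\alpha)=\Psi^*(x,\beta)\Psi(x,\alpha).
\label{dFay}
\end{gather}
As identities of Laurent series, \eqref{big} and \eqref{dFay} also hold when $\tau(0)=0$. Indeed, once exponentials and denominators are removed, each coefficient involves finitely many $\xi_\mu$. We may therefore truncate \eqref{schur} to the partitions inside a large rectangle. This gives a polynomial tau function, for which the identities hold at a generic base point and hence at every base point.

We now define the data attached to $\lambda$. For $u,v\geq1$ put
\[
d=|\lambda|,\qquad a_u=u-1-\lambda'_u,\qquad b_v=\lambda_v-v .
\]
The sequence $a_u$ is strictly increasing and $b_v$ is strictly decreasing. Let $(v,u)$ denote the box in row $v$ and column $u$. From $b_v-a_u=(\lambda_v-u)+(\lambda'_u-v)+1$ we get
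\begin{gather}
b_v-a_u>0\quad\text{if }(v,u)\in\lambda,\qquad b_v-a_u<0\quad\text{if }(v,u)\notin\lambda .
\label{hook}
\end{gather}
In the first case $b_v-a_u$ is the hook length of $(v,u)$. Finally let
\[
N_{n,l}=\sharp\{(v,u)\in\lambda\mid v>l,\ u>n\}.
\]
The following theorem is the main result.

\begin{Theorem}\label{main}
Let $\tau$ be a tau function of type $\lambda$, and let $n\geq l\geq0$, $n\geq1$. Put
\[
m=n-l,\qquad r=\sharp\{i\mid 1\leq i\leq l,\ \lambda_i\geq i+m\},\qquad N=N_{n,l},\qquad \gamma=\co{T}{d}\neq0 .
\]
Then $T_{n,l}(x)$ has order exactly $N$, and
\begin{gather}
\gamma^{n+r-1}\Delta_{n,l}\,\co{T_{n,l}}{N}\nonumber\\
\qquad=(-1)^{r(m+1)}\Delta(a_1,\dots,a_{m+r};b_1,\dots,b_r)
\det\begin{pmatrix}
\co{G(x,\beta_i,\alpha_j)}{d}&\co{F^*(x,\beta_i)}{d-b_v-1}\\[1mm]
\co{F(x,\alpha_j)}{d+a_u}&0
\end{pmatrix}.
\label{main-eq}
\end{gather}
The matrix has size $n+r$. Its rows are indexed by $1\leq i\leq l$ and $1\leq u\leq m+r$, and its columns by $1\leq j\leq n$ and $1\leq v\leq r$.
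\end{Theorem}

If $\lambda_{l+1}\leq n$, then $N=0$ and \eqref{main-eq} computes $\tau\bigl(\sum[\beta_i]-\sum[\alpha_j]\bigr)$. Otherwise this function vanishes identically and \eqref{main-eq} computes its first non-vanishing $x$-derivative. The case $n<l$ is obtained by applying the theorem to $\tau(-t)$. For $\lambda=\varnothing$ we have $d=r=N=0$ and $\Delta(0,1,\dots,m-1)=\prod_{k<m}k!$, so that \eqref{main-eq} is \eqref{big} at $x=0$.

For the proof we prepare three lemmas. The case $l=0$ of the first, and the second, are essentially known from \cite{AvM,SW}; we include proofs.

\begin{Lemma}\label{order}
For all $n,l\geq0$ the order of $T_{n,l}(x)$ is $N_{n,l}$.
\end{Lemma}

\begin{proof}
Put $y=\sum[\beta_i]-\sum[\alpha_j]$. We have $s_\mu(\bar x+y)=\sum_\nu s_{\mu/\nu}(y)s_\nu(\bar x)$. By the branching rule \cite[Chapter~I.5]{Mac}, $s_{\mu/\nu}(y)$ is a homogeneous polynomial of degree $|\mu|-|\nu|$ in the $\beta_i$ and $-\alpha_j$ with non-negative coefficients. It is non-zero exactly when $\nu$ is obtained from $\mu$ by removing $l$ horizontal and $n$ vertical strips, possibly empty. Among these $\nu$ there is a smallest one for inclusion, namely $\mu$ with its first $l$ rows and first $n$ columns deleted. For $\mu\supset\lambda$ it has at least $N_{n,l}$ boxes, so the order is at least $N_{n,l}$.

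In the coefficient of $x^{N_{n,l}}$, the homogeneous part of degree $d-N_{n,l}$ comes only from $\mu=\lambda$ and the smallest $\nu$. It is therefore non-zero.
\end{proof}

\begin{Lemma}\label{separate}
There are expansions
\[
\Psi(x,\alpha)=\sum_{u\geq1}\varphi_u(x)w_u(\alpha),\qquad
\Psi^*(x,\beta)=\sum_{v\geq1}\varphi^*_v(x)w^*_v(\beta),
\]
in which $\varphi_u=x^{a_u}(1+O(x))$ and $\varphi^*_v=x^{-b_v-1}(1+O(x))$ belong to $\CC((x))$, and each of the families $\{w_u\}$, $\{w^*_v\}$ is linearly independent over $\CC$.
\end{Lemma}

\begin{proof}
Let $\tilde a_1<\tilde a_2<\cdots$ be the integers $k$ such that $\co{\Psi}{k}$ is not a $\CC$-linear combination of the $\co{\Psi}{k'}$ with $k'<k$. Put $w_u=\co{\Psi}{\tilde a_u}$. The $w_u$ are linearly independent, and $\co{\Psi}{k}$ is a combination of those with $\tilde a_u\leq k$. Thus $\Psi=\sum\varphi_uw_u$ with $\varphi_u=x^{\tilde a_u}(1+O(x))$. By the Binet--Cauchy formula,
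\[
\Wr(\Psi(x,\alpha_1),\dots,\Psi(x,\alpha_n))
=\sum_{|I|=n}\Wr(\varphi_u\mid u\in I)\det(w_u(\alpha_j))_{u\in I,\,1\leq j\leq n}.
\]
By \eqref{big} and Lemma~\ref{order}, the left-hand side has order $N_{n,0}-d=-\sum_{u\leq n}\lambda'_u$. In particular it is non-zero for every $n$, so the sequence $\tilde a_u$ is infinite. On the right-hand side the determinants of the $w_u$ are non-zero, and the term with index $I$ has order $\sum_{u\in I}\tilde a_u-\binom n2$. This order is smallest only for $I=\{1,\dots,n\}$. Hence $\sum_{u\leq n}(\tilde a_u-u+1)=-\sum_{u\leq n}\lambda'_u$ for all $n$, that is, $\tilde a_u=a_u$.

The wave function of $\tau(-t)$ at $t=\bar x$ is $\Psi^*(-x,\beta)$, and $v-1-\lambda_v=-b_v-1$. So the second expansion follows from the first, after changing the signs of some $w^*_v$.
\end{proof}

\begin{Lemma}\label{kernel}
There are $K_0(\beta,\alpha)$, independent of $x$, and $\omega_{vu}\in\CC((x))$ such that
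\[
K(x,\beta,\alpha)=K_0(\beta,\alpha)+\sum_{u,v\geq1}w^*_v(\beta)\,\omega_{vu}(x)\,w_u(\alpha),\qquad
\omega_{vu}=\frac{x^{a_u-b_v}}{a_u-b_v}(1+O(x)).
\]
\end{Lemma}

\begin{proof}
By \eqref{dFay}, $\partial K=\sum\varphi^*_v\varphi_u\,w^*_v(\beta)w_u(\alpha)$. The left-hand side has no residue in $x$, and the products $w^*_v(\beta)w_u(\alpha)$ are linearly independent. Hence no $\varphi^*_v\varphi_u$ has a residue. Let $\omega_{vu}$ be its primitive without constant term and put $K_0=\co{K}{0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertion on the order is Lemma~\ref{order}. Introduce the matrices
\begin{gather*}
\mathsf K=(K_0(\beta_i,\alpha_j))_{i,j},\qquad \mathsf W=(w_u(\alpha_j))_{u,j},\qquad \mathsf W^*=(w^*_v(\beta_i))_{i,v},\\
\mathsf O=(\omega_{vu})_{v,u},\qquad \mathsf P=\bigl(\partial^{k-1}\varphi_u\bigr)_{k,u},
\end{gather*}
where $1\leq k\leq m$. By Lemmas~\ref{separate} and~\ref{kernel}, the matrix in \eqref{big} is the product
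\[
\begin{pmatrix}1_l&\mathsf W^*&0\\0&0&1_m\end{pmatrix}
\begin{pmatrix}1_l&0\\0&\mathsf O\\0&\mathsf P\end{pmatrix}
\begin{pmatrix}\mathsf K\\ \mathsf W\end{pmatrix}.
\]
All sums below converge $x$-adically, because $a_u\to\infty$ and $b_v\to-\infty$. Applying the Binet--Cauchy formula twice, we find that the determinant of this product is
\[
\sum_{S,J,I}\det(1_S,\mathsf W^*_J)\,
\det\begin{pmatrix}\mathsf O_{J,I}\\ \mathsf P_I\end{pmatrix}
\det\begin{pmatrix}\mathsf K_S\\ \mathsf W_I\end{pmatrix}.
\]
Here $S\subset\{1,\dots,l\}$ selects columns of $1_l$ and rows of $\mathsf K$, $J$ is a set of indices $v$, $I$ is a set of indices $u$, $|S|+|J|=l$ and $|I|=|J|+m$. Up to the sign $(-1)^{|I||J|}$, the sum over $S$ is a Laplace expansion along the last $|J|$ columns. So the right-hand side of \eqref{big} equals
\begin{gather}
\sum_{\substack{|J|\leq l\\ |I|=|J|+m}}(-1)^{|I||J|}
\det\begin{pmatrix}\mathsf O_{J,I}\\ \mathsf P_I\end{pmatrix}B_{J,I},\qquad
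B_{J,I}=\det\begin{pmatrix}\mathsf K&\mathsf W^*_J\\ \mathsf W_I&0\end{pmatrix}.
\label{expansion}
\end{gather}

The factor $B_{J,I}$ does not depend on $x$. In the other determinant take $x^{a_u}$ out of the columns, and $x^{-b_v}$, $x^{1-k}$ out of the rows. At $x=0$ the remaining entries are $(a_u-b_v)^{-1}$ and $a_u(a_u-1)\cdots(a_u-k+2)$. Therefore
\[
\det\begin{pmatrix}\mathsf O_{J,I}\\ \mathsf P_I\end{pmatrix}
=\Delta\bigl((a_u)_{u\in I};(b_v)_{v\in J}\bigr)x^{o(J,I)}(1+O(x)),\qquad
o(J,I)=\sum_{u\in I}a_u-\sum_{v\in J}b_v-\binom m2 .
\]

Next let us minimize $o(J,I)$. For fixed $|J|=\rho$ the minimum $o_\rho$ is attained only at $J=\{1,\dots,\rho\}$, $I=\{1,\dots,\rho+m\}$. We have $o_\rho-o_{\rho-1}=a_{\rho+m}-b_\rho$. By \eqref{hook} this is negative for $\rho\leq r$ and positive for $r<\rho\leq l$. So the minimum over all $(J,I)$ is attained only at $J_0=\{1,\dots,r\}$, $I_0=\{1,\dots,r+m\}$, and
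\[
d+o_r=d-\sum_{u=1}^m\lambda'_u-\sum_{i=1}^r(b_i-a_{i+m}).
\]
This is the number of boxes left after deleting from $\lambda$ the first $m$ columns and the hooks of $(i,i+m)$, $i\leq r$. That is, $d+o_r=N_{r+m,r}$. If $r=l$ this is $N$. If $r<l$, then $(r+1,r+m+1)\notin\lambda$ and $N_{r+m,r}=0=N$. Comparing the coefficients of $x^{N-d}$ in \eqref{big} and \eqref{expansion}, we obtain
\begin{gather}
\gamma^{-1}\Delta_{n,l}\co{T_{n,l}}{N}
=(-1)^{r(m+1)}\Delta(a_1,\dots,a_{m+r};b_1,\dots,b_r)B_{J_0,I_0}.
\label{leading}
\end{gather}

It remains to show that the determinant in \eqref{main-eq} is $\gamma^{n+r}B_{J_0,I_0}$. Multiply the expansions of Lemmas~\ref{separate} and~\ref{kernel} by $T=\gamma x^d(1+O(x))$. Using \eqref{hook} in the last line, we get
\begin{gather*}
\co{F}{d+a_u}\in\gamma w_u+\sum_{u'<u}\CC w_{u'},\qquad
\co{F^*}{d-b_v-1}\in\gamma w^*_v+\sum_{v'<v}\CC w^*_{v'},\\
\co{G}{d}\in\gamma K_0+\sum_{(v,u)\in\lambda}\CC\,w^*_v(\beta)w_u(\alpha).
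\end{gather*}
The additional terms in the first line are removed by elementary row and column operations. If $r<l$, every $(v,u)\in\lambda$ satisfies $v\leq r$ or $u\leq r+m$. So the additional terms of $\co{G}{d}$ are removed by means of the last $r$ columns and the last $r+m$ rows. If $r=l$, the two off-diagonal blocks are square and the determinant does not depend on the upper left block. In both cases the determinant is $\gamma^{n+r}B_{J_0,I_0}$, and \eqref{leading} gives \eqref{main-eq}.
\end{proof}

\begin{Remark}\label{unit}
The proof uses only the ratios $\Psi$, $\Psi^*$, $K$, $T_{n,l}/T$ and the leading term of $T$. Hence \eqref{main-eq} remains true if $T$, $T_{n,l}$, $F$, $F^*$ and $G$ are all multiplied by the same series in $1+x\CC[[x]]$.
\end{Remark}

\begin{Example}
For $\lambda=(1)$ and $n=l$ we have $r=1$, $a_1=-1$, $b_1=0$, and
\[
\gamma^n\Delta_{n,n}\,\tau\Bigl(\sum_{i=1}^n([\beta_i]-[\alpha_i])\Bigr)
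=\det\begin{pmatrix}\partial G(0,\beta_i,\alpha_j)&\tau([\beta_i])\\ \tau(-[\alpha_j])&0\end{pmatrix}.
\]
For $\lambda=(2,2)$ and $(n,l)=(2,0)$ we have $d=4$, $(a_1,a_2)=(-2,-1)$, and
\[
\gamma\bigl(\alpha_2^{-1}-\alpha_1^{-1}\bigr)\tau(-[\alpha_1]-[\alpha_2])
=\det\bigl(\co{F(x,\alpha_j)}{k}\bigr)_{k=2,3,\ j=1,2}.
\]
If $\tau=s_{(2,2)}$, then $\gamma=1/12$, $\co{F}{2}=\alpha^2/2$, $\co{F}{3}=\alpha/6$, and both sides are $\alpha_1\alpha_2(\alpha_1-\alpha_2)/12$.
\end{Example}

\section{Addition formula for theta functions at an arbitrary point}\label{sec3}

In this section Theorem~\ref{main} is applied to the tau functions of Riemann surfaces. We follow the conventions of \cite[Section~6]{Nak2026}.

Let $\cC$ be a compact Riemann surface of genus $g\geq1$ with a symplectic homology basis, $\theta$ its theta function and $E(p,q)$ the prime form. Fix $p_\infty\in\cC$ and a local coordinate $z$ vanishing there. Let $\iota$ be the Abel map with base point $p_\infty$, and put $U=({\rm d}\iota/{\rm d}z)(p_\infty)\neq0$. Let $\zeta(p)=z^{-1}+O(z)$ be the normalized Abelian integral of the second kind whose only pole is at $p_\infty$. All multivalued functions of a point are evaluated along the same path.

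Near $p_\infty$ write $E(p,q)=E(z,w)/\bigl(\sqrt{{\rm d}z}\sqrt{{\rm d}w}\bigr)$ and $E(p_\infty,q)=E(0,w)/\sqrt{{\rm d}w}$, where $z=z(p)$, $w=z(q)$. We set
\[
\cE(p,q)=\frac{E(p,q)}{E(p_\infty,p)E(p_\infty,q)},\qquad
\cE_{n,l}=\frac{\prod_{i<j}\cE(p_j,p_i)\prod_{i<j}\cE(q_i,q_j)}{\prod_{i,j}\cE(p_j,q_i)}
\]
for points $p_1,\dots,p_n$, $q_1,\dots,q_l$. For every $c\in\CC^g$,
\begin{gather}
\tau(t)=\e^{\frac12Q(t|t)}\theta({\mathcal V}t+c)
\label{theta-tau}
\end{gather}
is a tau function \cite{KNTY,SW}. Here the matrix $\mathcal V$ and the symmetric bilinear form $Q$ satisfy \cite[Section~6]{Nak2026}
\begin{gather}
{\mathcal V}\bar x=xU,\qquad {\mathcal V}[z]=\iota(p),\qquad Q(\bar x|[z])=x\bigl(z^{-1}-\zeta(p)\bigr),\nonumber\\
\bigl(z^{-1}-w^{-1}\bigr)\e^{Q([z]|[w])}=\cE(p,q),\qquad \e^{\frac12Q([z]|[z])}=\frac{z}{E(0,z)}.
\label{Q}
\end{gather}

The type $\lambda$ of \eqref{theta-tau} is described geometrically in \cite{Nak2016}. If $\theta(c)=0$, write $c=D-\delta$ with $D$ effective of degree $g-1$ and $\delta$ the Riemann divisor class. Then $a_1+g,a_2+g,\dots$ are the non-gaps at $p_\infty$ of the line bundle of $D-(g-1)p_\infty$. Set
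\begin{gather*}
\hat F(x,p)=\theta(c+xU-\iota(p))\e^{x\zeta(p)},\qquad
\hat F^*(x,q)=\theta(c+xU+\iota(q))\e^{-x\zeta(q)},\\
\hat G(x,q,p)=\frac{\theta(c+xU+\iota(q)-\iota(p))}{\cE(p,q)}\e^{x(\zeta(p)-\zeta(q))}.
\end{gather*}

\begin{Theorem}\label{theta-th}
Let $c\in\CC^g$ be arbitrary and let $\lambda$ be the type of \eqref{theta-tau}. Let $n$, $l$, $m$, $r$, $N$ be as in Theorem~{\rm\ref{main}}, and put $\gamma=\partial_U^d\theta(c)/d!\neq0$. For mutually distinct points $p_1,\dots,p_n$, $q_1,\dots,q_l$ of $\cC\setminus\{p_\infty\}$,
\begin{gather*}
\frac{\gamma^{n+r-1}\cE_{n,l}}{N!}\,\partial_U^N\theta\Bigl(c+\sum_{i=1}^l\iota(q_i)-\sum_{j=1}^n\iota(p_j)\Bigr)\\
\qquad=(-1)^{r(m+1)}\Delta(a_1,\dots,a_{m+r};b_1,\dots,b_r)
\det\begin{pmatrix}
\co{\hat G(x,q_i,p_j)}{d}&\co{\hat F^*(x,q_i)}{d-b_v-1}\\[1mm]
\co{\hat F(x,p_j)}{d+a_u}&0
\end{pmatrix}.
\end{gather*}
\end{Theorem}

\begin{proof}
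By analytic continuation we may assume that all points are near $p_\infty$. Put $\alpha_j=z(p_j)$, $\beta_i=z(q_i)$. By \eqref{Q}, for all $n,l\geq0$,
\begin{gather*}
\e^{-\frac12Q(\bar x|\bar x)}\Delta_{n,l}T_{n,l}(x)\e^{x\left(\sum\alpha_j^{-1}-\sum\beta_i^{-1}\right)}
=\prod_j\frac{\alpha_j}{E(0,\alpha_j)}\prod_i\frac{\beta_i}{E(0,\beta_i)}\\
\qquad{}\times\cE_{n,l}\,\theta\Bigl(c+xU+\sum\iota(q_i)-\sum\iota(p_j)\Bigr)\e^{x\left(\sum\zeta(p_j)-\sum\zeta(q_i)\right)}.
\end{gather*}
The cases $(n,l)=(0,0),(1,0),(0,1),(1,1)$ express $T$, $F$, $F^*$, $G$. Substitute these expressions in \eqref{main-eq}, using Remark~\ref{unit} with the series $\e^{-\frac12Q(\bar x|\bar x)}$. On the left-hand side the exponentials do not affect the coefficient of $x^N$, because all lower coefficients vanish. Each of the factors $\alpha_j/E(0,\alpha_j)$ and $\beta_i/E(0,\beta_i)$ occurs once on each side and cancels.
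\end{proof}

For $\theta(c)\neq0$ and $l=0$ this is \eqref{off}, with
\begin{gather}
A_j=\iota(p_j),\qquad \kappa_j=\zeta(p_j),\qquad C=\cE_{n,0}.
\label{data}
\end{gather}

\begin{Corollary}\label{divisor}
With the data \eqref{data}, formula \eqref{on} holds for $n\geq2$ and every $c$ with $\theta(c)=0$.
\end{Corollary}

\begin{proof}
The points with $\partial_U\theta(c)\neq0$ are dense in the theta divisor (see (T1) below), so we may assume $d=1$, that is, $\lambda=(1)$. Take $l=0$. Then $r=N=0$, $(a_1,\dots,a_n)=(-1,1,2,\dots,n-1)$, and
\[
\Delta(a_1,\dots,a_n)=n!\prod_{k=1}^{n-2}k!=\frac{1}{(n-1)!}\prod_{k=2}^nk!.
\]
Since $k!\,\co{\hat F(x,p_j)}{k}=D_j^k\theta(c-A_j)$, Theorem~\ref{theta-th} gives \eqref{on}.
\end{proof}

\section{Characterization of Jacobians}\label{sec4}

In this section we prove the converse of Corollary~\ref{divisor}.

Let $X=\CC^g/(\ZZ^g+\Omega\ZZ^g)$ be an indecomposable principally polarized Abelian variety, $\theta$ its theta function and $\Theta\subset X$ the theta divisor. It is reduced, irreducible, and not invariant under any non-zero translation. We use the following standard facts \cite{BL}.
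\begin{itemize}\itemsep=0pt
\item[(T1)] If $U\neq0$, then $\partial_U\theta$ does not vanish identically on $\Theta$.
\item[(T2)] An entire function with the quasi-periodicity of $\theta(c-A)$ is a constant multiple of it.
\item[(T3)] If $A\neq0$ in $X$, an entire function with the quasi-periodicity of $\theta(c-A)/\theta(c)$ is zero.
\end{itemize}
We call $U,A_1,\dots,A_n\in\CC^g$, $\kappa_1,\dots,\kappa_n\in\CC$ \emph{admissible data of size $n$} if $U\neq0$ and the $A_j$ are non-zero and mutually distinct in $X$. We say that they satisfy \eqref{off} or \eqref{on} if that identity holds with some constant $C\neq0$.

For $n=2$, formula \eqref{off} reads
\begin{gather}
\Phi(c):=\theta(c-A_1)D_2\theta(c-A_2)-\theta(c-A_2)D_1\theta(c-A_1)=C\,\theta(c)\theta(c-A_1-A_2).
\label{trisecant}
\end{gather}
For admissible data $\Phi$ is never identically zero. Indeed, on $\Theta+A_1$ it equals $-\theta(c-A_2)\partial_U\theta(c-A_1)$, and neither factor vanishes identically there.

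\begin{Theorem}[{\cite[Theorem~1.1]{Kr2010}}]\label{krichever}
If admissible data of size $2$ satisfy \eqref{trisecant} with $C\neq0$, then $X$ is the Jacobian of a smooth curve.
\end{Theorem}

This is condition (A) of that theorem, whose $A$, $U$, $V$, $E$, $\e^p$ are our $-A_2$, $-A_1$, $U$, $\kappa_2-\kappa_1$, $C$. We extend the criterion to any number of points.

\begin{Theorem}\label{schottky}
Fix $n\geq2$. An indecomposable principally polarized Abelian variety $X$ is the Jacobian of a smooth curve if and only if there are admissible data of size $n$, with $A_1+\cdots+A_n\neq0$ in $X$, which satisfy \eqref{on}.
\end{Theorem}

\begin{proof}
For a Jacobian apply Corollary~\ref{divisor} to generic points $p_1,\dots,p_n$.

Conversely, assume \eqref{on}. By (T1) and $\sum A_j\neq0$, its right-hand side is non-zero on a dense subset of $\Theta$. Fix $c\in\CC^g$ lying over this subset. Put $f_j(x)=\theta(c+xU-A_j)\e^{\kappa_jx}$ and
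\[
M(s)=\det\bigl((\partial+s)^kf_j(0)\bigr)_{k=0,2,3,\dots,n,\ j=1,\dots,n}.
\]
Then $M$ is a polynomial, and $M(0)\neq0$ is the left-hand side of \eqref{on}.

We first show that $M$ is constant. Replace $c$ by $c+\Omega\nu$ with $\nu\in\ZZ^g$. Then $f_j(x)$ is multiplied by $\chi\,\e^{2\pi{\rm i}\,{}^t\nu A_j}\e^{s_\nu x}$, where
\[
\chi=\e^{-\pi{\rm i}\,{}^t\nu\Omega\nu-2\pi{\rm i}\,{}^t\nu c},\qquad s_\nu=-2\pi{\rm i}\,{}^t\nu U .
\]
So the left-hand side of \eqref{on} becomes $\chi^n\e^{2\pi{\rm i}\,{}^t\nu\sum A_j}M(s_\nu)$. Since $\theta(c)=0$, the right-hand side is multiplied by $\chi^n\e^{2\pi{\rm i}\,{}^t\nu\sum A_j}$. Hence $M(s_\nu)=M(0)$. As $U\neq0$, there are infinitely many values $s_\nu$, and $M$ is a non-zero constant.

Next consider the determinant of size $n+1$
\[
R(y)=\det\bigl(y^k,\ \partial^kf_1(0),\ \dots,\ \partial^kf_n(0)\bigr)_{k=0,1,\dots,n}.
\]
Replacing $y^k$ and $\partial^k$ by $(y+s)^k$ and $(\partial+s)^k$ is a unitriangular row operation and does not change $R$. Differentiating the new expression in $y$ at $y=-s$, we get $R'(-s)=-M(s)$. So $R$ has degree exactly one. Let $y_0$ be its root. We have $R(\partial)f_j(0)=0$, because this is a determinant with two equal columns. That is,
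\[
D_j\theta(c-A_j)=y_0\,\theta(c-A_j),\qquad j=1,\dots,n,
\]
and therefore $\Phi(c)=0$.

Thus $\Phi$ vanishes on $\Theta$. The entire function $\Phi/\theta$ is not zero and has the quasi-periodicity of $\theta(c-A_1-A_2)$. By (T2), formula \eqref{trisecant} holds with a non-zero constant, and Theorem~\ref{krichever} applies.
\end{proof}

Formula \eqref{off} gives a criterion for $n\geq3$ if two instances of it are assumed.

\begin{Proposition}\label{two}
Let $n\geq3$, take admissible data of size $n+1$, and put $S=\{3,\dots,n+1\}$, $A=\sum_{j\in S}A_j$. Assume that $A\neq0$ and $A+A_1+A_2\neq0$ in $X$. If the data indexed by $S\cup\{1\}$ and by $S\cup\{2\}$ both satisfy \eqref{off}, then $X$ is a Jacobian.
\end{Proposition}

\begin{proof}
Let $W_I$ be the left-hand side of \eqref{off} for the data indexed by $I$. It is holomorphic outside $\Theta$ and has the quasi-periodicity of $\theta\bigl(c-\sum_{j\in I}A_j\bigr)/\theta(c)$. Jacobi's identity for Wronskians and the hypothesis give
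\[
\pm W_SW_{S\cup\{1,2\}}=W_{S\cup\{1\}}D_2W_{S\cup\{2\}}-W_{S\cup\{2\}}D_1W_{S\cup\{1\}}
=C'\,\frac{\Phi(c-A)}{\theta(c)^2},\qquad C'\neq0 .
\]
So both factors on the left are non-zero. By (T3) each has a pole along $\Theta$, and hence both poles are simple. By (T2), $\Phi(c-A)$ is a non-zero multiple of $\theta(c-A)\theta(c-A-A_1-A_2)$. This is \eqref{trisecant}.
\end{proof}

\section{Addition formula on Prym varieties}\label{sec5}

In this section we show that \eqref{on} cannot be replaced by \eqref{off} in Theorem~\ref{schottky} unless $n=2$.

\begin{Theorem}\label{prym}
For every $n\geq3$ there are indecomposable principally polarized Abelian varieties of arbitrarily large dimension which are not Jacobians and which carry admissible data of size $n$, with $A_1+\cdots+A_n\neq0$, satisfying \eqref{off}. If $n$ is odd, the data can be chosen so that $\sum_{j\in I}A_j\neq0$ for every non-empty $I$.
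\end{Theorem}

We first recall two results on Prym varieties. Let $\cC$ be a curve of genus $2g$ with an involution $\sigma$ which has exactly two fixed points $p_\infty$, $p_0$, and let $\cC_0=\cC/\sigma$. We keep the notation $\theta$, $\iota$, $U$, $\zeta$, $\delta$ of Section~\ref{sec3} for $\cC$, with $z\circ\sigma=-z$. The Prym variety $P$ is principally polarized of dimension $g$. Let $\vartheta$ be its theta function and $\Xi$ its theta divisor. Let $\phi(p)\in\CC^g$ be the Abel--Prym map based at $p_\infty$; it represents the class $p-\sigma(p)\in P$.

The first result is the expression of the Baker--Akhiezer function by $\vartheta$, due to Veselov and Novikov.

\begin{Theorem}[{\cite{VN}, see \cite[Section~2]{Kr2006}}]\label{VN}
There are a vector $\hat U\neq0$ and an Abelian integral $\hat\zeta$, holomorphic outside $p_\infty$, with the following property. For generic $c\in\CC^g$ there is an effective divisor $D$ with $D+\sigma(D)\sim K_{\cC}+p_\infty+p_0$ such that
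\[
\psi(x,p):=\frac{\vartheta(c+x\hat U-\phi(p))}{\vartheta(c+x\hat U)}\e^{x\hat\zeta(p)}
=h(p)\,\frac{\theta(\tilde c+xU-\iota(p))}{\theta(\tilde c+xU)}\e^{x\zeta(p)} .
\]
Here $K_{\cC}$ is the canonical class, $\tilde c\in\CC^{2g}$ represents $D-p_\infty-\delta$, and $h(p)$ is finite, non-zero and independent of $x$.
\end{Theorem}

The second result is a case of Beauville's extension of Mumford's theorem on the singular locus of $\Xi$. Let $\cC_0'$ be the nodal curve obtained from $\cC_0$ by identifying the images of $p_\infty$ and $p_0$. Then $P$ is also the Prym variety of the induced double cover of $\cC_0'$.

\begin{Theorem}[{\cite[Theorem~4.10]{Beauville}}]\label{beauville}
Suppose $g\geq6$ and $\dim\operatorname{Sing}\Xi\geq g-4$. Then $\cC_0'$ is hyperelliptic, or is obtained from a hyperelliptic curve by identifying two points, or is a double cover of a curve of arithmetic genus one, or is trigonal.
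\end{Theorem}

The inequality $\dim\operatorname{Sing}\Xi\geq g-4$ holds if $P$ is a Jacobian or is decomposable. So, for $g\geq6$, the variety $P$ is indecomposable and is not a Jacobian provided that
\begin{itemize}
\item[$(*)$] $\cC_0$ has no map of degree $2$ onto a curve of genus at most one, and no map of degree $3$ onto ${\mathbb P}^1$ which takes the same value at $p_\infty$ and $p_0$.
\end{itemize}
Condition $(*)$ also implies that $\cC$ is not hyperelliptic.

\begin{Proposition}\label{prym-formula}
Assume that $P$ is indecomposable and $\cC$ is not hyperelliptic. Let $p_1,\dots,p_n$ be mutually distinct points and $p$ a point, none of them fixed by $\sigma$. Suppose that
\[
\text{\rm(a)}\quad p_1+\cdots+p_n\sim(n-1)p_\infty+p
\qquad\text{or}\qquad
\text{\rm(b)}\quad p_1+\cdots+p_n+\sigma(p)\sim np_\infty+p_0 .
\]
Then $\hat U$, $A_j=\phi(p_j)$, $\kappa_j=\hat\zeta(p_j)$ are admissible data on $P$, with $\sum A_j\neq0$, and they satisfy \eqref{off} for $\vartheta$.
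\end{Proposition}

\begin{proof}
If $\phi(q)=\phi(q')$ in $P$, then $q+\sigma(q')\sim q'+\sigma(q)$. As $\cC$ is not hyperelliptic, $q=q'$ or $q=\sigma(q)$. Since $\phi(p_\infty)=0$, the data are admissible. Applying $1-\sigma$ to (a) or (b) gives $\sum A_j=\phi(p)\neq0$ in $P$.

Take a generic $c$, and $D$, $\tilde c$ as in Theorem~\ref{VN}. We claim that the functions
\begin{gather}
\theta\Bigl(\tilde c+xU-\sum_{j=1}^n\iota(p_j)\Bigr)\qquad\text{and}\qquad\theta(\tilde c+xU-\iota(p))
\label{same}
\end{gather}
of $x$ have the same zeros, with multiplicities. Their divisors are the pull-backs of the natural theta divisor of $\operatorname{Pic}^{2g-1}(\cC)$ by the maps
\[
x\mapsto D+(n-1)p_\infty-\sum p_j+xU,\qquad x\mapsto D-p+xU .
\]
In case (a) the two maps coincide. In case (b) the first is $x\mapsto D-p_\infty-p_0+\sigma(p)+xU$. The automorphism $L\mapsto K_{\cC}-\sigma(L)$ preserves the theta divisor. It carries the first map to the second, because $K_{\cC}-\sigma(D)\sim D-p_\infty-p_0$ and $\sigma(U)=-U$. This proves the claim.

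By Theorem~\ref{VN} and formula \eqref{off} on the Jacobian of $\cC$, the quotient
\[
\Wr(\psi(x,p_1),\dots,\psi(x,p_n))/\psi(x,p)
\]
is a non-zero constant times an exponential times the ratio of the two functions \eqref{same}. It is therefore an entire function of $x$ without zeros.

Let $W$ be the left-hand side of \eqref{off} for $\vartheta$ and our data. We have shown that $(\vartheta W)(c+x\hat U)$ is a non-zero entire function of $x$ for generic $c$. The function $\vartheta W$ is holomorphic outside $\Xi$. By (T1), $\hat U$ is transversal to $\Xi$ at a generic point. So a pole along $\Xi$ would produce a pole in $x$ for an open set of $c$. Hence $\vartheta W$ is entire, and by (T2) it is a non-zero multiple of $\vartheta\bigl(c-\sum A_j\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prym}]
We construct a curve $\cC_0$ with a meromorphic function $f$ of degree $k$ whose divisor has the form
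\begin{align*}
(f)&=2Z+p_0-(n-1)p_\infty, & k&=n-1, && \text{if $n$ is even},\\
(f)&=2Z-p_0-np_\infty, & k&=n+1, && \text{if $n$ is odd},
\end{align*}
where $Z$ is a reduced effective divisor not containing $p_0$, $p_\infty$. Choose permutations $\pi_0,\pi_\infty\in S_k$ with the corresponding cycle types. Write $(\pi_0\pi_\infty)^{-1}$ as a product of transpositions, and append any number of pairs of equal transpositions, among them a generating set of $S_k$. Riemann's existence theorem then gives such pairs $(\cC_0,f)$, of arbitrarily large genus $g$, with monodromy group $S_k$.

Let us verify $(*)$ for large $g$. Suppose that $\pi$ is a map of the kind excluded there. If $(f,\pi)$ is birational onto its image, the Castelnuovo--Severi inequality bounds $g$ in terms of $k$. Otherwise $f$ and $\pi$ factor through a common map of degree greater than one. Since $S_k$ is primitive, that map is $f$. Hence $k$ divides $\deg\pi$, which forces $k=3$, $n=4$ and $\pi=f$ up to an automorphism of ${\mathbb P}^1$. But in this case $f(p_0)\neq f(p_\infty)$. So $(*)$ holds for large $g$.

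Let $\cC\to\cC_0$ be the double cover $y^2=f$. It is ramified exactly at $p_\infty$ and $p_0$. By Theorem~\ref{beauville}, for large $g$ its Prym variety is indecomposable and is not a Jacobian. The polar divisor of $y$ on $\cC$ is $(n-1)p_\infty$ for even $n$ and $np_\infty+p_0$ for odd $n$.

If $n$ is even, let $p_1,\dots,p_{n-1}$ be a generic fibre of $y$ and let $p_n=p$ be a further generic point. Then (a) holds. If $n$ is odd, let $p_1,\dots,p_n,\sigma(p)$ be a generic fibre of $y$. Then (b) holds. In both cases Proposition~\ref{prym-formula} gives the required data.

Finally let $n$ be odd. The monodromy group of $y$ has index at most two in $S_{n+1}$ and contains a transposition, so it is $S_{n+1}$. Suppose that the sum of $\phi$ over a non-empty proper subset of the generic fibre were zero. By analytic continuation the same would hold for all subsets of that size. Then $\phi$ would be constant on the fibre, which contradicts admissibility.
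\end{proof}

\begin{Remark}
The same varieties show that the two non-vanishing assumptions of Proposition~\ref{two} cannot be dropped in general. For even $n$, take for $S$ a fibre of $y$ and add two generic points; then $A=0$. For odd $n$, take all $n+1$ points of a fibre; then $A+A_1+A_2=0$.
\end{Remark}

\end{document}
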